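\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Chebyshev Nets on Closed Surfaces]
{Chebyshev Nets on Closed Surfaces and Irregularities of Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A05, 53C21; Secondary: 11K38, 35L70, 37A20, 52B70}

\begin{abstract}
Chebyshev's problem is to cover a surface with a cloth made of two
families of inextensible threads. On a closed surface of nonzero Euler
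characteristic such a net must have singularities, and the question is
whether finitely many singular points suffice. We prove that they
never do, for any metric, provided that they are cone points of the
cloth or that the shear of the cloth is bounded. The angle between the
threads is only required to be measurable, so the net may be creased
along a dense set of threads. The proof combines a dynamical
formulation of the Gauss equation with a discrepancy inequality for
two measure-preserving maps that commute off a small set.

The obstruction is quantitative. If the shear is bounded, the covering
numbers $N(r)$ of the singular set satisfy $\sum_j1/N(2^{-j})<\infty$.
If, in addition, the angle has locally bounded variation, the singular
set has positive length. For discrete nets, we show that a mesh of
uniformly nondegenerate rhombi of side $\e$ on such a surface has at
least $c\log(1/\e)$ vertices of degree different from four.
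\end{abstract}

\maketitle

\section{Introduction}

A classical problem of surface theory, posed by Chebyshev \cite{Che}
in 1878, is to clothe a given surface with a fabric whose threads can
turn at their crossings but cannot stretch (see \cite{Ghys,Pap} for
its history). One seeks coordinates in which the metric is
\[
du^2+2\cos\om\,du\,dv+dv^2,\qquad 0<\om<\pi .
\]
Such \emph{Chebyshev nets} model woven materials and gridshells. They
always exist locally. Their global existence is limited by the formula
of Hazzidakis \cite{Haz}, by which a coordinate rectangle has total
curvature less than $2\pi$ in absolute value.

For complete surfaces homeomorphic to the plane, global nets were
obtained under bounds on the total curvature by Bakelman \cite{Bak},
Samelson--Dayawansa \cite{SD}, Burago--Ivanov--Malev \cite{BIM}, and
Masson--Monasse \cite{MM}. To go beyond these bounds, one admits
singular points, at which the number of threads differs from four.
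Masson \cite{Mas} constructed nets with finitely many such points on
planes with large negative curvature, and Shearman--Venkataramani
\cite{SV} studied them as the branch points of pseudospherical
surfaces. For closed surfaces, much less is known. Ghys \cite{Ghys}
clothed the round sphere, but with seams along arcs. The rotationally
symmetric nets of Voss \cite{Voss} omit only the two poles, but there
a whole circle of cloth collapses to a point. Sageman-Furnas, Chern,
Ben-Chen, and Vaxman \cite{SCBV} compute approximate nets with
isolated singularities on general surfaces. To our knowledge, it has
not been decided, even for the round sphere, whether a closed surface
of nonzero Euler characteristic can be clothed exactly, with finitely
many singular points and without collapse.

The difficulty is that a singular point creases the net along a thread
issuing from it, and this thread may be dense in the surface. One must
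therefore allow very rough angles, and the surface cannot be cut into
finitely many smooth pieces (see Remark \ref{r:finite}).

Our main theorem, Theorem \ref{t:main}, answers the question in the
negative for every metric. It also shows how large the singular set
has to be: if $\sin\om$ is bounded below, at least $c\log(1/r)$ balls
of radius $r$ are needed to cover it. For nets that are also smooth or
piecewise smooth off the singular set, this set must have positive
length. Thus seams cannot be avoided in that class, whereas seams of
finite length always suffice. Theorem \ref{t:mesh} is the discrete
counterpart: an equilateral quadrilateral mesh with nondegenerate
angles and a bounded number of irregular vertices cannot be
arbitrarily fine.

The paper is organized as follows. Section 2 defines nets with
singularities and derives the Gauss equation for them. In Section 3,
we rewrite this equation as a four-point identity for two
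measure-preserving maps. In Section 4, we prove a discrepancy
inequality for any bounded function that satisfies such an identity
off a small set. In Section 5, we apply it to continuous and discrete
nets, state the main theorems, and give examples concerning their
hypotheses.

Two of our arguments adapt known ideas. The first is to bound a
discrepancy from below by showing that an averaged running extremum
gains a definite amount at each scale. This is due to Schmidt
\cite{Sch}, who used it to sharpen the theorem of Roth \cite{Roth} on
irregularities of distribution; see also Tijdeman--Wagner \cite{TW}.
The second is the fact that an integrable function which is a
measurable coboundary has mean zero (cf.\ Anosov \cite{Ano}). We prove
the versions that we need.

\section{The Chebyshev Net Problem for Closed Surfaces}

In this section, we specify the class of nets and derive their Gauss
equation. Throughout, $(M,g)$ is a smooth closed connected Riemannian
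surface, orientable or not, with Gauss curvature $K$, area element
$dA$, and Euler characteristic $\chi$. We put $k_0=\max|K|$.

A \emph{Chebyshev chart} is a locally bi-Lipschitz homeomorphism
$X=X(u,v)$ from an open subset of $\R^2$ onto an open subset of $M$
such that
\begin{equation}\label{chart}
|X_u|=|X_v|=1\quad\text{a.e.},\qquad X_{uv}\in L^1_{loc}.
\end{equation}
The mixed derivative is taken in the sense of distributions, in smooth
coordinates on $M$. Since $X$ is locally Lipschitz, the condition does
not depend on these coordinates. The angle $\om\in(0,\pi)$ between
$X_u$ and $X_v$ is defined a.e., and $dA=\sin\om\,du\,dv$.

No assumption is made on $X_{uu}$ or $X_{vv}$. Thus \eqref{chart}
admits smooth nets and piecewise smooth nets with creases along
threads. It also admits much rougher ones, such as the planar nets
$\gamma_1(u)+\gamma_2(v)$ generated by two unit-speed Lipschitz curves
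whose tangents stay near two perpendicular directions.

Let $Z\subset M$ be closed, and let $\Omega=M\setminus Z$. A
\emph{Chebyshev net with singular set $Z$} is an atlas of Chebyshev
charts covering $\Omega$ whose transition maps are locally of the form
\begin{equation}\label{trans}
(u,v)\mapsto(\pm u+c_1,\pm v+c_2)\quad\text{or}\quad
(u,v)\mapsto(\pm v+c_1,\pm u+c_2).
\end{equation}
We take the atlas to be maximal. The \emph{threads} are the coordinate
lines; their two families need not be globally distinguishable. The
flat metric $du^2+dv^2$ is well defined on $\Omega$. We call it the
\emph{cloth metric}, and we call
\[
A=\int_\Omega\frac{dA}{\sin\om}
\]
the \emph{cloth area}. There are two natural ways to prevent the cloth
from collapsing at $Z$:

\smallskip
(C) \emph{Cone points}: $Z$ is finite, and the cloth metric extends to
$M$ so that a neighborhood of each $p\in Z$ is isometric to a
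neighborhood of the apex of a Euclidean cone of finite angle;

\smallskip
(S) \emph{Bounded shear}: $\sin\om\ge s$ a.e.\ in $\Omega$, for some
constant $s>0$.

\smallskip
\noindent Condition (C) allows the angle to degenerate near $Z$, while
(S) imposes nothing on the structure of the singularities. The problem
is to {\it decide whether $M$ carries a Chebyshev net with a finite
singular set that satisfies {\rm (C)} or {\rm (S)}}.

The formula of Hazzidakis remains valid in our class.

\begin{proposition}\label{p:haz}
Let $X$ be a Chebyshev chart, and put $f=K(X)\sin\om$. Near each point
$(u_0,v_0)$ of its domain, there are bounded measurable functions $a$
and $b$ such that
\begin{equation}\label{split}
\om(u,v)=a(u)+b(v)-H(u,v)\quad\text{a.e.},\qquad
H(u,v)=\int_{u_0}^u\!\int_{v_0}^v f .
\end{equation}
In particular,
\begin{equation}\label{gauss}
\om_{uv}=-f\qquad\text{in the sense of distributions}.
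\end{equation}
\end{proposition}

\begin{proof}
We work on a small rectangle centered at $(u_0,v_0)$. Since $X$ is
bi-Lipschitz there, $\delta\le\om\le\pi-\delta$ for some $\delta>0$.
Shrinking the rectangle, we may assume that $|H|<\delta$ and that its
image lies in a coordinate disc. The Jacobian of $X$ has one sign
a.e., and we orient the disc so that it is positive. Take a smooth
positive orthonormal frame $(e_1,e_2)$, and let
$\theta=g(\nabla e_1,e_2)$, so that $d\theta=-K\,dA$.

By \eqref{chart}, $X_u$ is absolutely continuous in $v$ for a.e.\ $u$,
and $X_v$ is absolutely continuous in $u$ for a.e.\ $v$. Their
covariant derivatives along these lines are the same vector
$W=X_{uv}+\Gamma(X_u,X_v)$. Differentiating $|X_u|^2=1$ in $v$ and
$|X_v|^2=1$ in $u$, we see that $W$ is orthogonal to both $X_u$ and
$X_v$. Hence $W=0$.

Consequently, the angles from $e_1$ to $X_u$ and to $X_v$ have, modulo
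$2\pi$, the forms
\[
a_0(u)-\int_{v_0}^v\theta(X_v)(u,t)\,dt,\qquad
b_0(v)-\int_{u_0}^u\theta(X_u)(t,v)\,dt .
\]
The second minus the first is $\om$. Apply Stokes' theorem to the
Lipschitz map $X$ on the rectangle with opposite corners $(u_0,v_0)$
and $(u,v)$. It shows that $\psi=\om+H$ is congruent modulo $2\pi$ to
a function of $u$ plus a function of $v$. Therefore,
\[
\psi(u,v)-\psi(u',v)-\psi(u,v')+\psi(u',v')\in2\pi\mathbb Z
\]
for a.e.\ $(u,v,u',v')$. Since $0<\psi<\pi$, this number is zero.
Fixing a suitable $(u',v')$ by Fubini's theorem gives \eqref{split}.
\end{proof}

\begin{remark}\label{r:finite}
One case of the problem is elementary. Suppose that finitely many
thread segments divide $M$, edge to edge, into $F$ smooth coordinate
rectangles. By \eqref{gauss}, the total curvature of each rectangle is
$2\pi$ minus the sum of its angles. There are $F+\chi$ vertices, so
summation gives $\int_MK\,dA=-2\pi\chi$. The Gauss--Bonnet theorem
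then forces $\chi=0$. This count fails when a crease does not end at a
singular point, as is typical on a flat cone surface. It also fails
for discrete nets: the radial projection of a cube divides the sphere
into six geodesic rhombi.
\end{remark}

\section{Dynamical Formulation for the Gauss Equation}

In this section, we fix a net with $0<A<\infty$ and express
\eqref{gauss} in terms of translations along the threads.

A \emph{frame} at $p\in\Omega$ is a germ at $0$ of a chart $X$ of the
net with $X(0)=p$. By \eqref{trans}, the frames form an eight-sheeted
covering $\X$ of $\Omega$, possibly disconnected. A chart $X$ lifts to
$\X$ by sending $z$ to the germ of $X(z+\cdot)$, and the transition
maps between the lifted charts are translations. Thus $\partial_u$,
$\partial_v$, $\om$, and $f$ are globally defined on $\X$, and
\eqref{gauss} holds there. We give $\X$ the probability measure
$m=du\,dv/(8A)$. Then
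\begin{equation}\label{mean}
|f|\le k_0,\qquad \int_\X f\,dm=\frac1A\int_\Omega K\,dA .
\end{equation}

For $z\in\R^2$, let $T_z$ be the time-one map of the constant vector
field $z$. It is defined on an open subset of $\X$, where it is
injective and preserves $m$. A trajectory can cease to exist only by
leaving every compact subset of $\X$, that is, when its projection
approaches $Z$. By \eqref{chart} and continuity, the projection of the
path $T_{tz}x$, $0\le t\le1$, has $g$-length at most $|z_1|+|z_2|$.

We say that $x\in\X$ \emph{carries a square of side $r$} if $T_zx$ is
defined for all $z\in[0,r]^2$. In that case $z\mapsto T_zx$ is defined
near $[0,r]^2$ and is locally a translation in the charts of $\X$. It
need not be injective. Let $\B(r)$ be the closed set of frames that
carry no square of side $r$, and put
\[
\alpha(r)=A\,m(\B(r)).
\]
The sets $\B(r)$ decrease to the empty set as $r\downarrow0$. Hence
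$\alpha(r)\to0$.

Fix a step $h>0$. The domain and the range of $T_{(h,0)}$ have
complements of equal measure. By the isomorphism theorem for nonatomic
standard measure spaces \cite[Theorem 17.41]{Kec}, $T_{(h,0)}$ extends
to a measure-preserving map $U:\X\to\X$. In the same way, we extend
$T_{(0,h)}$ to $V:\X\to\X$. Define
\[
d(x)=-\int_{[0,h]^2}f(T_zx)\,dz\quad\text{for }x\notin\B(h),
\qquad d=0\quad\text{on }\B(h).
\]
Pull \eqref{gauss} back by $z\mapsto T_zx$ and integrate it over
translates of $[0,h]^2$. We obtain, for a.e.\ $x\notin\B(h)$,
\begin{equation}\label{four}
UVx=VUx,\qquad \om(x)-\om(Ux)-\om(Vx)+\om(UVx)=d(x).
\end{equation}
For $z\in[0,h]^2$, the set $T_z(\X\setminus\B(h))$ has a complement of
measure $m(\B(h))$. Hence \eqref{mean} yields
\begin{equation}\label{dmean}
|d|\le k_0h^2,\qquad
\Big|\int_\X d\,dm+\frac{h^2}{A}\int_\Omega K\,dA\Big|
\le \frac{k_0h^2}{A}\,\alpha(h).
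\end{equation}

In summary, the mixed differences of the bounded function $\om$ agree,
outside a small set, with a function whose mean is determined by the
total curvature.

\section{Discrepancy Framework for Chebyshev Nets}

In this section, we show that, if this mean is nonzero, the
exceptional set cannot be too small. Let $(\X,m)$ now be any
probability space, with data satisfying the following Framework (D):

\medskip
(D.1)\, $U,V:\X\to\X$ are measure-preserving maps, and
$\om:\X\to[0,\pi]$ is measurable;

\smallskip
(D.2)\, $d:\X\to\R$ is measurable, $\mu:=|\int d\,dm|>0$, and
$|d|\le\rho\mu$ for some constant $\rho\ge1$;

\smallskip
(D.3)\, Both identities in \eqref{four} hold at every point of a
measurable set $G\subset\X$.

\medskip
\noindent For an integer $w\ge1$, put
\[
G_w=\{x\in\X:\ V^jU^ix\in G\ \text{ for all }0\le i,j<w\}.
\]

\begin{theorem}[Discrepancy framework]\label{t:frame}
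Assume Framework {\rm (D)}. Let $\mathcal W$ be the set of
$w\in\{1,2,4,8,\dots\}$ with $\mu w^2\le1$. If $\beta_w>0$ and
$\beta_w\ge m(\X\setminus G_w)$ for $w\in\mathcal W$, then
\begin{equation}\label{sum}
\sum_{w\in\mathcal W}\frac{\mu w^2}{\beta_w}\le5000\,\rho^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $q=\lceil8\rho\rceil+1$, so that $9\le q\le10\rho$. For integers
$\ell\ge1$, define
\[
P_\ell(x)=\max_{0\le i\le\ell}\om(U^ix),\qquad
\Phi(\ell)=\int P_\ell\,dm .
\]
The function $\Phi$ is nondecreasing and takes values in $[0,\pi]$. We
first prove that, for $k\ge0$ and $w\in\mathcal W$,
\begin{equation}\label{gain}
\Big\lceil\frac{q^{k+1}}{w}\Big\rceil\beta_w\le\frac1{4\rho}
\quad\Longrightarrow\quad
\Phi(q^{k+1})-\Phi(q^k)\ge\frac{\mu\,q^{k+1}w}{9}.
\end{equation}

\smallskip
{\it Step 1.} Put $\ell=q^k$, $L=(q-1)\ell$, and
$D=P_\ell\circ U^L-P_\ell$. Then
\[
P_{L+\ell}\ge\max(P_\ell,P_\ell\circ U^L)
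=\tfrac12(P_\ell+P_\ell\circ U^L)+\tfrac12|D| .
\]
Since $U$ and $V$ preserve $m$, it follows that
\begin{equation}\label{step1}
\Phi(L+\ell)-\Phi(\ell)\ge\frac12\int|D|\,dm
\ge\frac14\int|D\circ V^w-D|\,dm .
\end{equation}

\smallskip
{\it Step 2.} Write $x_{i,j}=V^jU^ix$, and let
\[
E=\{x:\ x_{i,j}\in G\ \text{ for }0\le i<L+\ell,\ 0\le j<w\}.
\]
This set contains the intersection of the sets $U^{-aw}G_w$ with
$0\le a<\lceil(L+\ell)/w\rceil$. The hypothesis in \eqref{gain}
therefore gives $m(\X\setminus E)\le1/(4\rho)$.

Let $x\in E$. The commutation relation in \eqref{four} and induction
on $j$ give $Ux_{i,j}=x_{i+1,j}$ for $i<L+\ell$ and $j\le w$. In
particular, $U^iV^wx=x_{i,w}$ for $i\le L+\ell$. Put
$S_i=\om(x_{i,w})-\om(x_{i,0})$. Summing the second identity in
\eqref{four} over $j$, we find
\[
S_{i+1}-S_i=\sum_{j=0}^{w-1}d(x_{i,j}),\qquad
|S_{i+1}-S_i|\le\rho\mu w .
\]
The difference between the maxima of two finite sequences lies between
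their least and greatest termwise differences. Hence
\begin{align*}
|P_\ell(V^wx)-P_\ell(x)-S_0|&\le\rho\mu\ell w,\\
|P_\ell(U^LV^wx)-P_\ell(U^Lx)-S_L|&\le\rho\mu\ell w .
\end{align*}
Define $R(x)=\sum_{i=0}^{L-1}\sum_{j=0}^{w-1}d(x_{i,j})$ on all of
$\X$. On $E$ we have $R=S_L-S_0$, and thus
\[
|D\circ V^w-D-R|\le2\rho\mu\ell w\le\tfrac14\mu Lw\qquad\text{on }E .
\]
By (D.1) and (D.2), $|\int R\,dm|=\mu Lw$ and $|R|\le\rho\mu Lw$. So
$|\int_ER\,dm|\ge\frac34\mu Lw$, and
\[
\int|D\circ V^w-D|\,dm\ge\tfrac12\mu Lw .
\]
Since $L\ge\frac89q^{k+1}$, this and \eqref{step1} prove \eqref{gain}.

\smallskip
{\it Step 3.} We sum over the scales. The terms in \eqref{sum} with
$\beta_w>1/(8\rho q)$ contribute at most
\[
8\rho q\sum_{w\in\mathcal W}\mu w^2\le8\rho q\cdot\tfrac43<11\rho q .
\]
For every other $w\in\mathcal W$, there is a unique integer
$k=k(w)\ge0$ with
\[
q^{k+1}\le\frac{w}{8\rho\beta_w}<q^{k+2}.
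\]
The first inequality gives
$\lceil q^{k+1}/w\rceil\beta_w\le\frac1{8\rho}+\beta_w\le\frac1{4\rho}$,
so \eqref{gain} applies to $(k(w),w)$. The second gives
$\mu w^2/\beta_w<8\rho q\,\mu q^{k+1}w$.

The widths with a given value of $k$ are distinct powers of two, so
their sum is less than twice the largest one. Applying \eqref{gain} to
the largest one, we obtain
\[
\sum_{k(w)=k}\frac{\mu w^2}{\beta_w}
\le144\rho q\,\big(\Phi(q^{k+1})-\Phi(q^k)\big).
\]
The increments of $\Phi$ add up to at most $\pi$. The whole sum is
therefore at most $(11+144\pi)\rho q\le5000\rho^2$.
\end{proof}

\begin{remark}
No ergodicity is assumed, and $d$ may change sign. Nothing is required
of $U$ and $V$ outside $G$ except that they preserve the measure. This
is why we need no information on the sign of $K$, on the dynamics of
the threads, or on the form of the singularities.
\end{remark}

\section{Chebyshev Nets on Closed Surfaces with Nonzero Euler
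Characteristic}

We now derive three estimates and then collect them into the main
theorems.

\subsection{Estimate for the frames that carry no square}

\begin{proposition}\label{p:square}
Consider a Chebyshev net with $A<\infty$ and
$I:=|\int_\Omega K\,dA|>0$. Let $r$ run over the numbers $2^{-j}$,
$j\in\mathbb Z$, with $k_0r^2\le1$. Then $\alpha(r)>0$ for all these
$r$, and
\begin{equation}\label{square}
\sum_r\frac{r^2}{\alpha(r)}\le4\cdot10^4\,\frac{k_0^2A^2}{I^3}.
\end{equation}
\end{proposition}

\begin{proof}
Take $h=2^{-J}$ in Section 3, and let $G$ be $\X\setminus\B(h)$ with
the null set where \eqref{four} fails removed. By \eqref{dmean}, for
all large $J$,
\[
\frac{Ih^2}{2A}\le\mu\le k_0h^2 .
\]
Hence Framework (D) holds with $\rho=2k_0A/I$.

Let $r\ge h$ be one of the numbers in the statement, and let $w=r/h$.
Then $w\in\mathcal W$ and $\mu w^2\ge Ir^2/(2A)$. If $x$ carries a
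square of side $r$, then $V^jU^ix=T_{(ih,jh)}x$ carries a square of
side $h$ for $0\le i,j<w$. So $G_w$ contains almost all of
$\X\setminus\B(r)$, and we may take $\beta_w=(\alpha(r)+\tau)/A$ for
any $\tau>0$. Theorem \ref{t:frame} gives
\[
\frac I2\sum_{r\ge h}\frac{r^2}{\alpha(r)+\tau}
\le5000\,\frac{4k_0^2A^2}{I^2}.
\]
Let $\tau\to0$ and then $J\to\infty$.
\end{proof}

\subsection{Nets whose angle has bounded variation}

For more regular nets, the thin rectangles of Section 4 can be
replaced by single threads. We write $\mathcal H^1$ for the
one-dimensional Hausdorff measure on $M$. Fix $C_0$ such that every
ball of radius $3r$ in $M$ has area at most $C_0r^2$, for all $r>0$.

\begin{proposition}\label{p:bv}
Suppose that a Chebyshev net satisfies {\rm (S)}, that
$\om\in BV_{loc}$ in every chart, and that $\mathcal H^1(Z)=0$. Then
$\chi=0$.
\end{proposition}

\begin{proof}
By (S), $A\le\area(M)/s$. We first show that $T=T_{(1,0)}$ is defined
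a.e. Cover $Z$ by finitely many open balls with centers $p_i$ and
radii $r_i\le1$. If $Tx$ is not defined, then $T_{(t,0)}x$ lies over
one of these balls, say the $i$th, for some $t\in[0,1]$. With
$k=\lfloor t/r_i\rfloor$, the frame $T_{(kr_i,0)}x$ is defined and
lies over the ball of radius $2r_i$ about $p_i$. The frames over that
ball have measure at most $C_0r_i^2/(sA)$, and $k$ takes at most
$2/r_i$ values. Hence the set where $T$ is undefined has measure at
most
\[
\frac{2C_0}{sA}\sum_ir_i ,
\]
which can be made arbitrarily small. It follows that the maps
$T_{(t,0)}$, $0\le t\le1$, are defined a.e.\ and preserve $m$.

Let $\sigma\in L^1_{loc}(\X)$ be the density of the absolutely
continuous part of the measure $\partial_v\om$. In \eqref{split}, $H$
is Lipschitz, so $b$ has locally bounded variation and
\[
\sigma(u,v)=b'(v)-\int_{u_0}^uf(t,v)\,dt\qquad\text{a.e.}
\]
Thus $\partial_u\sigma=-f$ on $\X$, and
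\begin{equation}\label{cob}
\sigma(Tx)-\sigma(x)=-\int_0^1f(T_{(t,0)}x)\,dt\qquad\text{a.e.}
\end{equation}
The function $\sigma$ need not be integrable, so we truncate it:
$\sigma_n=\max(-n,\min(\sigma,n))$. Then $\sigma_n\circ T-\sigma_n$
has integral zero, is bounded by $k_0$, and converges a.e.\ to the
left side of \eqref{cob}. Dominated convergence gives $\int f\,dm=0$.
Since $Z$ has zero area, \eqref{mean} and the Gauss--Bonnet theorem
give $\chi=0$.
\end{proof}

\subsection{Surfaces glued from rhombi}

Consider a closed surface obtained from $F$ Euclidean rhombi of the
same side length by gluing their sides in pairs. The degree $\deg p$
of a vertex $p$ is the number of corners at $p$, and its curvature
$\kappa(p)$ is $2\pi$ minus the sum of the angles at these corners.
There are $2F$ edges, and hence $F+\chi$ vertices. Therefore,
\[
\sum_p\kappa(p)=2\pi\chi,\qquad \sum_p\frac{\deg p}{4F}=1 .
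\]
The hypothesis below says that no vertex carries more than $\rho$
times its share of the total curvature.

\begin{proposition}\label{p:rhombi}
Suppose that $\chi\ne0$, $\rho\ge1$, and
\begin{equation}\label{share}
|\kappa(p)|\le\rho\cdot2\pi|\chi|\,\frac{\deg p}{4F}
\qquad\text{for every vertex }p .
\end{equation}
Then
\[
n:=\sum_{\deg p\ne4}\deg p\ \ge\
\frac{|\chi|}{400\rho^2}\,\log_2\frac{F}{2\pi|\chi|}.
\]
\end{proposition}

\begin{proof}
Let $\X$ be the set of pairs consisting of a rhombus and one of its
eight affine parametrizations by $[0,1]^2$. Give $\X$ the uniform
probability measure. Let $Ux$ be the rhombus across the side $u=1$ of
$x$, parametrized so that its point $(0,v)$ is glued to the point
$(1,v)$ of $x$. Define $Vx$ in the same way across the side $v=1$.
Both maps are bijections of $\X$.

Let $\om(x)$ be the common angle of $x$ at the corners $(0,0)$ and
$(1,1)$, and let $p(x)$ be the vertex at the corner $(1,1)$. Put
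\[
d(x)=-\frac{4\kappa(p(x))}{\deg p(x)},\qquad
G=\{x:\deg p(x)=4\}.
\]
If $x\in G$, then $UVx=VUx$, and the four angles at $p(x)$ are
\[
\om(x),\quad \pi-\om(Ux),\quad \om(UVx),\quad \pi-\om(Vx).
\]
Their sum is $2\pi-\kappa(p(x))$, which gives \eqref{four}.

Each vertex $p$ equals $p(x)$ for exactly $2\deg p$ of the $8F$
elements $x$. Hence
\[
\mu=\frac{2\pi|\chi|}{F},\qquad |d|\le\rho\mu,\qquad
m(\X\setminus G)=\frac n{4F}.
\]
Moreover, $n>0$, because $\sum_p(4-\deg p)=4\chi\ne0$. We apply
Theorem \ref{t:frame} with $\beta_w=w^2n/(4F)$. Every term in
\eqref{sum} equals $8\pi|\chi|/n$, and there are at least
$\frac12\log_2(1/\mu)$ terms. The assertion follows, since
$4\pi/5000>1/400$.
\end{proof}

\subsection{Nonexistence of nets: Main theorems and examples}

For a closed set $Z\subset M$, let $N(r)$ be the least number of open
balls of radius $r$ that cover $Z$.

\begin{theorem}\label{t:main}
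Let $(M,g)$ be a closed surface with $\chi\ne0$. Then

{\rm (i)} $M$ carries no Chebyshev net with a finite singular set that
satisfies {\rm (C)} or {\rm (S)}.

{\rm (ii)} For every $s>0$, there is $C=C(M,g,s)$ such that the
singular set of every Chebyshev net with $\sin\om\ge s$ satisfies
\[
\sum_{j=0}^\infty\frac1{N(2^{-j})}\le C,\qquad\text{and hence}\qquad
N(r)\ge\frac1C\log_2\frac1r\quad\text{for }0<r\le1 .
\]

{\rm (iii)} If a Chebyshev net satisfies {\rm (S)} and its angle has
locally bounded variation in every chart, then $\mathcal H^1(Z)>0$.
This applies to all nets with bounded shear that are $C^2$, or
piecewise smooth with locally finitely many creases, on
$M\setminus Z$.
\end{theorem}

\begin{proof}
{\it Step 1.} Assume (C). Then $A<\infty$ and $I=2\pi|\chi|$. A frame
whose distance from $Z$ in the cloth metric exceeds $2r$ carries a
square of side $r$. The $2r$-neighborhoods of the finitely many cone
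points have cloth area $O(r^2)$. So $\alpha(r)=O(r^2)$, which
contradicts Proposition \ref{p:square}.

\smallskip
{\it Step 2.} Assume (S). If $k_0\area(Z)>\pi|\chi|$, then
$N(r)\ge\pi|\chi|/(k_0C_0r^2)$, and the series in (ii) is bounded by a
geometric one. Otherwise,
\[
I\ge\pi|\chi|,\qquad A\le\area(M)/s .
\]
A frame whose $g$-distance from $Z$ exceeds $2r$ carries a square of
side $r$, because the paths $T_{tz}x$ with $z\in[0,r]^2$ project to
paths of length at most $2r$. The remaining frames lie over $N(r)$
balls of radius $3r$. Thus
\[
\alpha(r)\le\frac{C_0}{s}\,N(r)\,r^2 .
\]
Proposition \ref{p:square} now shows that $Z\ne\emptyset$, and it
bounds the sum of $1/N(2^{-j})$ over those $j$ with $k_04^{-j}\le1$.
The number of other terms depends only on $k_0$, and each is at most
one. This proves the first inequality in (ii).

Since $N$ is monotone, it follows that $(j+1)/N(2^{-j})\le C$.
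Choosing $j$ with $2^{-j-1}<r\le2^{-j}$ gives the second inequality.
In particular, $Z$ is infinite, which completes (i).

\smallskip
{\it Step 3.} Assertion (iii) follows from Proposition \ref{p:bv}.
\end{proof}

For the discrete statement, fix $\delta\in(0,\pi/2)$ and $B\ge0$. An
\emph{$\e$-mesh} is an edge-to-edge decomposition of $M$ into convex
geodesic quadrilaterals, each lying in a strongly convex ball, whose
angles belong to $[\delta,\pi-\delta]$ and whose side lengths differ
from $\e$ by at most $B\e^3$. The case $B=0$ is that of geodesic
rhombi. The tolerance also admits meshes on a smooth surface in $\R^3$
in which adjacent vertices are joined by straight rods of length $\e$.

\begin{theorem}\label{t:mesh}
Let $(M,g)$ be a closed surface with $\chi\ne0$. There are $c>0$ and
$\e_0>0$, depending only on $(M,g)$, $\delta$, and $B$, such that
every $\e$-mesh with $\e<\e_0$ has at least $c\log(1/\e)$ vertices of
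degree different from four.
\end{theorem}

\begin{proof}
All implied constants depend only on $(M,g)$, $\delta$, and $B$. Cut a
cell along a diagonal, of length $t$, into two geodesic triangles. By
the local angle comparison theorems for $-k_0\le K\le k_0$ (cf.\
\cite{CE}), the angles of each triangle differ by $O(\e^2)$ from those
of the Euclidean triangle with the same sides. For small $\e$, this
Euclidean triangle has two sides of length $\e(1+O(\e^2))$ enclosing
an angle in $[\delta/2,\pi-\delta/2]$. By the law of cosines, its
angles differ by $O(\e^2)$ from those of the triangle with sides
$\e,\e,t$.

Thus the four angles of the cell differ by $O(\e^2)$ from those of the
Euclidean rhombus with side $\e$ and diagonal $t$. The area of the
cell is comparable to $\e^2$, so the number $F$ of cells is comparable
to $\e^{-2}$.

Replace each cell by its rhombus, keeping the gluing pattern. The
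original angles at a vertex add up to $2\pi$. Hence the new surface
satisfies
\[
|\kappa(p)|=O(\e^2\deg p)=O(\deg p/F),
\]
which is \eqref{share} with $\rho$ independent of $\e$. Proposition
\ref{p:rhombi} gives $n\ge c'\log(1/\e)$ for small $\e$. Since every
vertex has degree at most $2\pi/\delta$, the theorem follows.
\end{proof}

The following examples explain the hypotheses of Theorem \ref{t:main}.

\begin{example}
Surfaces of revolution (cf.\ Voss \cite{Voss}): Let
$g=dt^2+R(t)^2d\varphi^2$, and choose $\lambda>0$ with
$\lambda\max R<1$. Define local coordinates by
\[
d(u+v)=\frac{dt}{\sqrt{1-\lambda^2R^2}},\qquad
u-v=\frac\varphi\lambda .
\]
Then $g=(1-\lambda^2R^2)(du+dv)^2+\lambda^2R^2(du-dv)^2$. This is a
smooth Chebyshev net with $\sin(\om/2)=\lambda R$.

On a torus of revolution, the net has bounded shear and no singular
points. So the hypothesis $\chi\ne0$ is needed. The flat Klein bottle
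also carries such a net, namely its coordinate net.

On the round sphere, where $R=\sin t$, the net has finite cloth area
and exactly two singular points, at which both (C) and (S) fail. So
these conditions cannot be replaced by $A<\infty$.
\end{example}

\begin{example}
Seams: Smooth Chebyshev charts exist near every point of $M$ (cf.\
\cite{Ghys}). Take a smooth triangulation so fine that each closed
triangle lies in the image of such a chart, and let $Z$ be the union
of the edges. Using one chart on each open triangle, we obtain a
smooth net with bounded shear and $\mathcal H^1(Z)<\infty$. Hence the
dimension one in Theorem \ref{t:main}(iii) is optimal for every
metric.
\end{example}

\begin{remark}
Theorem \ref{t:main}(ii) also applies to nets with holes or short
seams. If $\sin\om\ge s$ and $Z$ has $n$ components, then one of them
has diameter at least $2^{-Cn}$. The convergence of the series further
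excludes a singular set made of finitely many geometrically convergent
sequences and their limits, since then $N(2^{-j})=O(j)$.
\end{remark}

\begin{remark}
We do not know whether the logarithmic order in Theorem \ref{t:mesh},
or the summability condition in Theorem \ref{t:main}(ii), is optimal.
For $\chi=0$, we do not know whether every metric carries a net with
finitely many cone points.
\end{remark}

\end{document}
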